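\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
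\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Non-geometric Selmer sections]{Selmer sections on moduli of abelian
varieties: the failure of the local--global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\ge 2$ we construct uncountably many sections of the fundamental
exact sequence of $\cA_g$ over $\Q$ which have open image in
$\GSp_{2g}(\Zhat)$ and come from a Jacobian over every completion of $\Q$, but
which do not come from an abelian variety over any number field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}\label{sec:intro}
Let $K$ be a number field, and let $\cA_g$ be the moduli stack of principally
polarised abelian varieties of dimension $g\ge2$. By the congruence subgroup
property, a section of $\pi_1(\cA_{g,K})\to G_K$ amounts to a continuous
representation $\rho:G_K\to\GSp_{2g}(\Zhat)$ with cyclotomic multiplier
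\cite[\S3]{PVZ}. It is called a \emph{Selmer section} if its restriction to each
decomposition group $G_{K_v}$ is the Tate module of a principally polarised
abelian variety over $K_v$. It is \emph{integral} if almost all of these local
abelian varieties have good reduction.

Assuming the Hodge, Tate, Fontaine--Mazur and Grothendieck--Serre conjectures,
Patrikis, Voloch and Zarhin \cite{PVZ} showed that an integral Selmer section
with an absolutely irreducible $l$-adic component comes from a point of
$\cA_g(K)$. Helm and Voloch \cite{HV} had earlier proved an unconditional result
of this kind for integral points on modular curves over $\Q$. This leaves open
the local--global question for Selmer sections in general: does every
irreducible Selmer section come from a rational point? We show that the answer
is negative, even for sections with open image.

\begin{ithm}\label{thm:intro}
Let $g\ge1$. There are $2^{\aleph_0}$ continuous representations
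$\rho:G_\Q\to\GSp_{2g}(\Zhat)$ with cyclotomic multiplier and open image, no two
of them isomorphic on an open subgroup of $G_\Q$, with the following properties.
\begin{enumerate}
\item For every place $v$ of $\Q$, $\rho|_{G_{\Q_v}}$ is symplectically
isomorphic to the adelic Tate module of the Jacobian of a smooth projective
curve of genus $g$ over $\Q_v$.
\item For no number field $K$ is $\rho|_{G_K}$ the Tate module of an abelian
variety.
\end{enumerate}
In particular, if $g\ge2$ then over every number field $\cA_g$ has
$2^{\aleph_0}$ Selmer sections with open image which do not come from rational
points.
\end{ithm}

(Reducible examples are easy to find: the Kummer class of
$\prod_pp^{p!}\in\varprojlim\Q^\times/\Q^{\times n}$ defines an extension of
$\Zhat$ by $\Zhat(1)$ which comes from a Tate curve at every place.) We prove a
more precise result, Theorem \ref{thm:families}, in which the local abelian
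varieties lie in a given one-parameter family and finitely many of them are
prescribed. The case $g=1$ yields a twisted modular curve without rational
points for which no modular covering gives an obstruction (Corollary
\ref{cor:modular}). Representations coming from sections over the moduli of
elliptic curves are also studied in \cite{Stix} and \cite{Steklov}. Since the
congruence subgroup property fails for $g=1$, our examples do not contradict the
section conjecture for curves.

We build $\rho$ modulo larger and larger integers, allowing new ramification at
each stage. This strategy goes back to Ramakrishna \cite{Ram}. The closest
earlier work is that of Khare, Larsen and Ramakrishna \cite{KLR}, who lift one or
two given two-dimensional residual representations, in characteristics at least
$5$, so that the Frobenius polynomials at a density one set of primes are pure,
rational and compatible. For a Selmer section we need every coefficient prime,
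including $2$, and an actual abelian variety at every place.

After some preparation in Section \ref{sec:families}, we deal with this in two
steps. In Section \ref{sec:raising} we raise the exponents of the primes
dividing the modulus. Here we combine a Kummer-theoretic form of the doubling
argument of \cite{KLR} with completely split auxiliary primes as in \cite{HR},
and with the idea from \cite{FKP} of revising a bounded number of digits at each
stage. In Section \ref{sec:adding} we adjoin a new prime $l$ to the modulus.
There is now no residual representation to deform, so we take one from a
rational fibre of the family. The bad primes of this fibre have to be compatible
with everything constructed before, and we arrange this by means of a theorem of
Matthiesen and Harpaz--Wittenberg. We pass to the limit in Section
\ref{sec:limit}.

This last ingredient requires the singular fibres of the family to lie over
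rational points. For that reason we cannot say whether arbitrary points of
$\cA_g(\Q_v)$ may be prescribed at finitely many places.

\subsection{Notation}
We write $G_k$ for the absolute Galois group of a field $k$, and $G_v$ for
$G_{\Q_v}$. If $S$ is a set of places of $\Q$, then $G_S$ is the largest quotient
of $G_\Q$ unramified outside $S$. We take $\Qbar\subset\C$ and
$\zeta_n=e^{2\pi i/n}$, and choose embeddings $\Qbar\hookrightarrow\Qbar_v$. For
$t\in k^\times$, the Kummer cocycle $\kappa_t:G_k\to\Z/n$ is defined by
$\sigma(t^{1/n})=\zeta_n^{\kappa_t(\sigma)}t^{1/n}$.

We let $\g=\mathfrak{sp}_{2g}(\Z)$. We write $\Gamma(n)$ for the principal
congruence subgroup of level $n$ of $\Sp_{2g}(\Z)$, and $\Gamma(n)_M$ for its
image in $\Sp_{2g}(\Z/M)$. By \emph{strong approximation} we mean the theorem
that a Zariski dense subgroup of $\Sp_{2g}(\Z)$ has open closure in
$\Sp_{2g}(\Zhat)$ \cite{Wei}.

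A \emph{representation of level $M$} is a continuous homomorphism
$\rho:G_k\to\GSp_{2g}(\Z/M)$ with cyclotomic multiplier. Two of these are
\emph{equivalent} if they are conjugate under $\Sp_{2g}(\Z/M)$. An equivalence
class is thus an isomorphism class of Galois modules with a symplectic pairing
into $\mu_M$; in particular, the class of the restriction to $G_v$ of a global
representation does not depend on the embedding $\Qbar\hookrightarrow\Qbar_v$.
For $n\mid M$ we write $\rho_n$ for the reduction of $\rho$ modulo $n$. If $k=\Q$,
we write $\Q(\rho)$ for the fixed field of $\ker\rho$, which contains $\mu_M$.

\section{Families and approximations}\label{sec:families}
\subsection{}\label{subsec:family}
Let $a_1,\dots,a_r$ be distinct rational numbers, and put
$U=\PP^1_\Q\setminus\{a_1,\dots,a_r\}$ and $V=U\setminus\{\infty\}$. We fix a
principally polarised abelian scheme $\cB\to U$ of relative dimension $g$, and
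assume that
\begin{itemize}
\item $\cB$ has semistable reduction at each $a_i$, and
\item the image of $\pi_1(U(\C))$ in $\Sp_{2g}(\Z)$ is Zariski dense.
\end{itemize}
The monodromy about $a_i$ is $1+\nu_i$, where $\nu_i\in\g$ and $\nu_i^2=0$. The
$\nu_i$ cannot all vanish, so we may assume that $\nu:=\nu_1\ne0$.

By strong approximation we can fix a multiple $M_0$ of $4$ such that the
monodromy group modulo $n$ contains $\Gamma(M_0)_n$ for all $n$. We also fix
$\Delta\ge1$ such that the $a_i$ lie in $\Z[1/\Delta]$, their differences are
units there, and $\cB$ extends to a principally polarised abelian scheme on the
complement of the sections $a_i$ in $\PP^1_{\Z[1/\Delta]}$.

For $s\in V(k)$, let $\rho_s:G_k\to\GSp_{2g}(\Zhat)$ be the representation on the
Tate module of $\cB_s$. We say that $s\in V(\Q_v)$ \emph{realises} a
representation $\rho$ of level $M$ at $v$ if $\rho|_{G_v}$ is equivalent to
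$\rho_{s,M}$. By Krasner's lemma, this is an open condition on $s$.

If $p\nmid\Delta$ and $v_p(s-a_i)\le0$ for all $i$, then $\cB_s$ has good
reduction at $p$. The remaining $p$-adic points are described by the following
standard lemma.

\begin{lem}\label{lem:cusp}
There are representations $\omega_i:G_\Q\to\GSp_{2g}(\Zhat)$ with cyclotomic
multiplier such that, for every $n$, the reduction $\omega_{i,n}$ is unramified
at each prime $p\nmid\Delta n$, and for such $p$ and any non-zero $t\in p\Z_p$ the
representation $\rho_{a_i+t,n}$ of $G_p$ is equivalent to
\[\sigma\longmapsto(1+\kappa_t(\sigma)\nu_i)\,\omega_{i,n}(\sigma).\]
\end{lem}
\begin{proof}
Pull $\cB$ back to $\Q((x))$, where $x=s-a_i$. Acting on Puiseux series, the
absolute Galois group of this field is $\Zhat(1)\rtimes G_\Q$. Its action on the
Tate module has the form $(k,\sigma)\mapsto(1+k\nu_i)\omega_i(\sigma)$, and this
defines $\omega_i$.

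Let $O=\Z[1/\Delta n]$. The pullback of $\cB[n]$ to $O((x^{1/n}))$ is finite
\'etale, and is unramified along $x^{1/n}=0$. By purity of the branch locus it
extends to a finite \'etale scheme over $O[[x^{1/n}]]$, which then comes from
$O$. So the points of $\cB[n]$ are defined over $O'((x^{1/n}))$ for some finite
\'etale Galois extension $O'$ of $O$ containing $\mu_n$. This proves the first
claim. The second follows by applying the homomorphism
$O'((x^{1/n}))\to\Qbar_p$ which sends $x^{1/n}$ to $t^{1/n}$.
\end{proof}

Let $F(n)$ be the compositum of the fields $\Q(\omega_{i,n})$, and let $F$ be the
compositum of all the $F(n)$. Suppose that $q\nmid\Delta n$ splits completely in
$F(n)$. Every continuous homomorphism $\psi:G_q\to\Z/n$ is then of the form
$\kappa_t$ with $t\in q\Z_q$, so that
\begin{equation}\label{eq:tate}
\text{the representation $1+\psi\nu$ of level $n$ is realised by a point of
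$V(\Q_q)$.}
\end{equation}

\begin{lem}\label{lem:large}
Let $s_0\in V(\Q)$. For each multiple $n$ of $M_0$ there is a bound $B(n)$ with
the following property. Let $p>B(n)$, and let $\rho$ be an unramified
representation of $G_p$ of level $n$ such that $s_0$ realises $\rho_{M_0}$. Then
$\rho$ is realised by some $s\in V(\Q_p)$ for which $\cB_s$ has good reduction.
\end{lem}
\begin{proof}
For $p\nmid\Delta n$, the symplectic isomorphisms from $\rho$ to $\cB[n]$ form a
finite \'etale cover $Y_\rho$ of $V_{\Z_p}$. Once $p$ is large enough,
independently of $\rho$, the geometric monodromy group of $\cB[n]$ in
characteristic $p$ agrees with that in characteristic $0$, and so contains
$\Gamma(M_0)_n$. Each geometric component of the special fibre of
$Y_{\rho_{M_0}}$ then has connected preimage in $Y_\rho$.

For large $p$ we also have $s_0\in V(\Z_p)$, so one of these components has an
$\F_p$-point. Its preimage is a geometrically connected cover of $V_{\F_p}$ of
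degree at most $\#\Sp_{2g}(\Z/n)$. For large $p$ this cover is tame, so its genus
and number of punctures are bounded in terms of $n$. The Weil bound gives an
$\F_p$-point on it, which lifts to $\Z_p$ by Hensel's lemma.
\end{proof}

\subsection{}\label{subsec:constants}
We will need our representations to be almost independent of the field $F$. Fix
two distinct primes $p_1,p_2\nmid\Delta$.

\begin{lem}\label{lem:independent}
There is a multiple $M_1$ of $M_0$ with the following property. Let $\rho$ be a
representation of $G_\Q$ of level $M$ which is realised by $a_1+p_j$ at $p_j$ for
$j=1,2$. Suppose that the prime power $l^k$ exactly divides $M$, and that the
image of $\rho_{l^k}$ contains $\Gamma(M_0)_{l^k}$. Then $\rho(G_F)$ contains the
subgroup $\Gamma(M_1)_{l^k}\times\{1\}$ of
$\Sp_{2g}(\Z/l^k)\times\Sp_{2g}(\Z/Ml^{-k})$.
\end{lem}
\begin{proof}
Put $e_0=\#\GSp_{2g}(\Z/p_1p_2)$. For $\gamma\in\Sp_{2g}(\Z)$, let $H_\gamma$ be
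the group generated by the $\Gamma(M_0)$-conjugates of
$\gamma(1+e_0\nu)\gamma^{-1}$. Its Zariski closure is an infinite normal subgroup
of $\Sp_{2g}$, hence is $\Sp_{2g}$. There are only finitely many groups
$H_\gamma$. By strong approximation we can therefore choose $M_1$ so that the
image of each of them modulo any $n$ contains $\Gamma(M_1)_n$.

Choose $p\in\{p_1,p_2\}$ different from $l$. Let $\tau$ be an element of a
pro-$l$ Sylow subgroup of the inertia group at $p$ with
$\kappa_p(\tau)\equiv1\pmod{l^k}$. A pro-$l$ subgroup of $\GSp_{2g}(\Z_p)$ injects
into $\GSp_{2g}(\F_p)$, so $\tau^{e_0}$ is trivial in the $p$-primary parts of
$\rho$ and of the $\omega_i$. Applying Lemma \ref{lem:cusp} to the prime-to-$p$
parts, we see that $\tau^{e_0}\in G_F$, and that $\rho(\tau^{e_0})=(u,1)$ with $u$
conjugate to $1+e_0\nu$ in $\Sp_{2g}(\Z/l^k)$. As $\rho(G_F)$ is normal in
$\rho(G_\Q)$, it contains $(u',1)$ for every $\Gamma(M_0)$-conjugate $u'$ of $u$.
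These $u'$ generate the image of one of the groups $H_\gamma$, as required.
\end{proof}

We now fix some further constants. Consider the subgroup of $\g$ spanned by the
$\gamma\nu\gamma^{-1}$, and the subgroup spanned by the $\gamma X\gamma^{-1}-X$,
where $\gamma\in\Gamma(M_1)$ and $X\in\g$. Both have finite index, because
$\Gamma(M_1)$ acts irreducibly on $\g\otimes\Q$. Let $c_1\ge1$ be such that both
contain $c_1\g$. Let $e$ be the exponent of $\GSp_{2g}(\Z/M_1)$, and set
\[c_2=(2^{2e}-1)(3^{2e}-1),\qquad c=2c_1^2c_2M_1.\]
Call an integer $M$ \emph{good} if its radical $R$ is the product of all the
primes up to some bound, every prime factor of $\Delta$ divides $R$, and
$c^5R^2\mid M$.

Finally, let $s_0\in V(\Q)$ be any point, and let $B(n)$ be as in Lemma
\ref{lem:large}. We will choose $s_0$ in Section \ref{sec:limit}; note that the
notion of a good integer does not depend on it.

\begin{defn}\label{defn:approx}
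Let $M$ be good. An \emph{approximation of level $M$} consists of a
representation $\rho$ of $G_\Q$ of level $M$, a finite set of places
$T\ni p_1,p_2$, and points $s_v\in V(\Q_v)$ for $v\in T$ with $s_{p_j}=a_1+p_j$,
such that
\begin{enumerate}[(a)]
\item $\rho_{M_0}=\rho_{s_0,M_0}$,
\item $\rho(G_F)\supset\Gamma(M_1)_M$, and
\item $\rho$ is realised by $s_v$ at each $v\in T$, and by some point of
$V(\Q_v)$ at each $v\notin T$.
\end{enumerate}
A second approximation $(\rho',T',(s'_v))$, of level a multiple of $M$,
\emph{refines} this one if $T'\supset T$, $s'_v=s_v$ for $v\in T$, and
$\rho'\equiv\rho\pmod{M/c}$.
\end{defn}

By (c), we are free to add finitely many places to $T$ at any time. By (a) and
Lemma \ref{lem:large}, the existence of a realising point is automatic at the
primes $p>B(M)$ where $\rho$ is unramified.

\section{Raising the exponents}\label{sec:raising}
\subsection{}
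We begin with a lemma on power residues, which will let us trade one set of
ramified primes for another. The density argument in its proof is adapted from
\cite{KLR}.

\begin{lem}\label{lem:kummer}
Let $K\subset L'$ be finite Galois extensions of $\Q$ with $\mu_m\subset K$, and
put $G=\Gal(K/\Q)$. Let $E/K$ be the largest abelian subextension of $L'/K$ of
exponent dividing $m$. Let $S$ be a finite set of places of $\Q$ containing
$\infty$, the primes dividing $m$, and the primes ramified in $L'$. Let
$\cQ\subset S$ be a set of primes which split completely in $E$. For each
$q\in\cQ$, choose a place $w_q\mid q$ of $K$ and an element
$\xi_q\in K_{w_q}^\times$.

Then there are distinct primes $q_1,q_2\notin S$ which split completely in $L'$,
primes $\q_i\mid q_i$ of $K$, and an element $x\in K^\times$, such that
\begin{enumerate}
\item $x\xi_q^{-2}$ is an $m$th power at $w_q$ for each $q\in\cQ$, and $x$ is an
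$m$th power at all the other places above $S$;
\item the valuation of $x$ is divisible by $m$ at each prime not above $S$ other
than $\q_1$ and $\q_2$; and
\item $x$ is an $m$th power at $\sigma\q_i$ for $i=1,2$ and $1\ne\sigma\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K'/K$ be the largest abelian extension of exponent dividing $m$ which is
unramified outside $S$. It is finite, and $K'\cap L'=E$. Let $\xi$ be the idele
with components $\xi_q$ at the $w_q$ and $1$ elsewhere. Its Artin symbol is
trivial on $E$. Let $\cC$ be the set of primes $\q$ of $K$ which lie above a
prime outside $S$ that splits completely in $L'$, and whose Frobenius in $K'/K$
is inverse to the Artin symbol of $\xi$. Then $\cC$ has positive density.

For each $\q\in\cC$, class field theory provides an element $x_\q\in K^\times$
which agrees with $\xi$ up to $m$th powers at all places above $S$, and whose
valuations at the remaining primes are congruent modulo $m$ to $1$ at $\q$ and to
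$0$ elsewhere.

Write $(y/\q)\in\mu_m$ for the $m$th power residue symbol. Suppose that
$\q,\q'\in\cC$ either are equal or lie above distinct rational primes, and that
$1\ne\sigma\in G$. At each place above $S$, at least one of $x_\q$ and
$\sigma x_{\q'}$ is an $m$th power, because $\sigma w_q\ne w_q$ for $q\in\cQ$. So
only $\q$ and $\sigma\q'$ contribute to the product formula for the Hilbert
symbol of this pair, and we obtain
\begin{equation}\label{eq:reciprocity}
(x_\q/\sigma\q')=(\sigma x_{\q'}/\q)=\sigma\bigl((x_{\q'}/\sigma^{-1}\q)\bigr).
\end{equation}

There are only finitely many functions $f:G\setminus\{1\}\to\mu_m$. So for some
$f$, the set $\cC_f$ of those $\q\in\cC$ with $(x_\q/\sigma\q)=f(\sigma)$ for all
$\sigma\ne1$ has positive upper density. We claim that there are
$\q_1,\q_2\in\cC_f$, lying above distinct rational primes, with
\begin{equation}\label{eq:match}
(x_{\q_1}/\sigma\q_2)=f(\sigma)^{-1}\qquad\text{for all }\sigma\ne1.
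\end{equation}
Indeed, choose $\p_1,\dots,\p_n\in\cC_f$ above distinct rational primes. When
$\q_1=\p_j$, condition \eqref{eq:match} prescribes the Frobenius of $\q_2$ in
each of the extensions $K((\sigma^{-1}x_{\p_j})^{1/m})$ with $\sigma\ne1$. The
extension indexed by $(j,\sigma)$ has degree $m$ and is totally ramified at
$\sigma^{-1}\p_j$, where $K'L'$ and all the other extensions are unramified. By
the Chebotarev density theorem, the primes $\q_2\in\cC$ for which
\eqref{eq:match} fails for every $j$ have relative density $(1-m^{1-\#G})^n$ in
$\cC$. For large $n$ they cannot include all but finitely many elements of
$\cC_f$, which proves the claim.

Taking $\q=\q'$ in \eqref{eq:reciprocity} shows that
$f(\sigma)=\sigma(f(\sigma^{-1}))$. So \eqref{eq:reciprocity} and
\eqref{eq:match} give
\[(x_{\q_2}/\sigma\q_1)=\sigma\bigl(f(\sigma^{-1})\bigr)^{-1}=f(\sigma)^{-1}.\]
Thus $x=x_{\q_1}x_{\q_2}$ satisfies (3), while (1) and (2) hold by construction.
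\end{proof}

\subsection{}
Let $(\rho,T,(s_v))$ be an approximation of level $M$, and let $R$ be the radical
of $M$. Put
\[m=c^2R,\qquad N=M/c,\qquad M'=Nm=cRM.\]
Then $m^2\mid N$, the integer $M'$ is good, and $M'\mid Mm$. Let $W=\g/m\g$, with
$G_\Q$ acting by conjugation through $\rho_m$, and let $W^*=\Hom(W,\mu_m)$. Put
$L=\Q(\rho)F(Mm)$.

\begin{lem}\label{lem:torsion}
If $\phi\in H^1(G_\Q,W^*)$ satisfies $\phi(\tau)(\nu)=1$ for all $\tau\in G_L$,
then $(c/2)\phi=0$.
\end{lem}
\begin{proof}
The subgroup $\phi(G_L)$ of $W^*$ is stable under $G_\Q$. By condition (b), it
therefore annihilates all the $\Gamma(M_1)$-conjugates of $\nu$. So it is killed
by $c_1$, and $c_1\phi$ is inflated from $\Gal(L/\Q)$.

The restriction of $c_1\phi$ to $\Gal(L/\Q(\rho))$ is an equivariant
homomorphism, and $G_F$ acts trivially on this group by conjugation. Its values
are therefore fixed by $\Gamma(M_1)$, and so are killed by $c_1$. Hence
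$c_1^2\phi$ is inflated from $\Gal(\Q(\rho)/\Q)=\rho(G_\Q)$.

Let $z\in(\Z/M)^\times$ be congruent to $3$ modulo the $2$-part of $M$ and to $2$
modulo the odd part. Choose $\gamma\in\rho(G_\Q)$ with multiplier $z^2$. Then
$\gamma^ez^{-e}\in\Gamma(M_1)_M$, so the scalar $z^e$ lies in $\rho(G_\Q)$. It is
central, and acts on $W^*$ as $z^{2e}$. So $z^{2e}-1$ kills
$H^1(\rho(G_\Q),W^*)$. Since $z^{2e}-1$ divides $c_2$ in $\Z/M$, the lemma
follows.
\end{proof}

\begin{lem}\label{lem:frattini}
Let $\rho'$ be a representation of $G_\Q$ of level $M'$ with
$\rho'\equiv\rho\pmod N$. Then $\rho'(G_F)\supset\Gamma(M_1)_{M'}$. Moreover,
every abelian subextension of $\Q(\rho')F(Mm)/\Q(\rho_m)$ of exponent dividing
$m$ is contained in $L$.
\end{lem}
\begin{proof}
The integer $m$ is divisible by $4$ and by every prime factor $l$ of $M'$, and
$m^2\mid N$. Using the $l$-adic logarithm, we see that each element of
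$\Gamma(N)_{M'}$ is an $m$th power in the nilpotent group $\Gamma(m)_{M'}$. So
$\Gamma(N)_{M'}$ lies in the Frattini subgroup of $\Gamma(m)_{M'}$, and hence in
that of $\Gamma(M_1)_{M'}$. As $\rho'(G_F)\cap\Gamma(M_1)_{M'}$ surjects onto
$\Gamma(M_1)_N$, the first assertion follows.

Put $L'=\Q(\rho')F(Mm)$. Then $\rho'$ identifies $\Gal(L'/F(Mm))$ with a subgroup
of $\Sp_{2g}(\Z/M')$ containing $\Gamma(m)_{M'}$. Under this identification,
$\Gamma(m)_{M'}$ fixes $\Q(\rho_m)$, and $\Gamma(N)_{M'}$ has fixed field
$\Q(\rho_N)F(Mm)\subset L$. Since $\Gamma(N)_{M'}$ consists of $m$th powers in
$\Gal(L'/\Q(\rho_m))$, the second assertion follows.
\end{proof}

We will use Poitou--Tate duality in the following form (see
\cite[\S\S5.4, 5.7]{Nek}). Let $S$ be a finite set of places containing $\infty$,
the primes dividing $m$, and the primes at which $W$ is ramified. Write $\delta$
for the coboundary map on continuous cochains. Consider the tuples
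$(z,(y_v)_{v\in S})$ with $z\in Z^2(G_S,W)$, $y_v\in C^1(G_v,W)$ and
$\delta y_v=z|_{G_v}$. Let $H^2_c(G_S,W)$ be the group of these tuples, modulo
those of the form $(\delta y,(y|_{G_v}+\delta b_v)_v)$ with $y\in C^1(G_S,W)$ and
$b_v\in W$. Then $H^2_c(G_S,W)$ is the Pontryagin dual of the finite group
$H^1(G_S,W^*)$. Under local Tate duality, the map
\[\partial:\bigoplus_{v\in S}H^1(G_v,W)\to H^2_c(G_S,W),\qquad
(\lambda_v)\mapsto(0,(\lambda_v))\]
is dual, up to sign, to localisation.

\begin{prop}\label{prop:raising}
Every approximation of level $M$ has a refinement of level $M'=cRM$.
\end{prop}
\begin{proof}
Enlarge $T$ so that it contains $\infty$, the primes dividing $M$, the primes at
which $\rho$ is ramified, and the primes $p\le B(M')$.

Firstly, we choose auxiliary primes. Suppose that $\phi\in H^1(G_T,W^*)$ and
$(c/2)\phi\ne0$. By Lemma \ref{lem:torsion} and the Chebotarev density theorem,
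there is a prime $q\notin T$ which splits completely in $L$, and an embedding
$\Qbar\hookrightarrow\Qbar_q$, such that $\phi(\Frob_q)(\nu)\ne1$. Choose a
different such prime for each $\phi$. Let $\cQ$ be the resulting finite set, and
put $S=T\cup\cQ$.

For $q\in\cQ$, the group $G_q$ acts trivially on $W$ and $W^*$. Set
\[\cL_q=H^1_{\mathrm{ur}}(G_q,W)+\Hom(G_q,\Z/m)\,\nu\subset H^1(G_q,W).\]
The annihilator of $\cL_q$ consists of the unramified classes $\phi$ with
$\phi(\Frob_q)(\nu)=1$. By the choice of $\cQ$, the annihilator of
$\partial(\bigoplus_q\cL_q)$ in $H^1(G_S,W^*)$ is therefore killed by $c/2$. By
duality,
\begin{equation}\label{eq:span}
(c/2)H^2_c(G_S,W)\subset\partial\Bigl(\bigoplus_{q\in\cQ}\cL_q\Bigr).
\end{equation}

Next, we construct a lift with the right behaviour at $T$. For $v\in T$, let
$\rho^v$ be a representation of $G_v$ equivalent to $\rho_{s_v,Mm}$ which reduces
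to $\rho|_{G_v}$. For $q\in\cQ$, let $\rho^q$ be the trivial representation of
level $Mm$; its multiplier is cyclotomic because $q\equiv1\pmod{Mm}$. Choose a
continuous map $\widehat\rho:G_S\to\GSp_{2g}(\Z/Mm)$ with cyclotomic multiplier
which lifts $\rho$. Define cochains with values in $W$ by
\[\widehat\rho(\sigma)\widehat\rho(\tau)=(1+Mz(\sigma,\tau))\widehat\rho(\sigma\tau),
\qquad\widehat\rho|_{G_v}=(1+My_v)\rho^v.\]
Then $(z,(y_v))$ defines a class in $H^2_c(G_S,W)$. By \eqref{eq:span}, $c$ times
this class equals $\partial((2\lambda_v)_v)$, where $\lambda_q\in\cL_q$ for
$q\in\cQ$ and $\lambda_v=0$ for $v\in T$. In other words, there are $y$ and $b_v$
with
\[cz=\delta y,\qquad cy_v-2\lambda_v=y|_{G_v}+\delta b_v.\]
Since $M=cN$, the first equation says that
$\widetilde\rho:=(1-Ny)\widehat\rho\bmod M'$ is a homomorphism. The second says
that
\[\widetilde\rho|_{G_v}\equiv(1+N(2\lambda_v+\delta b_v))\rho^v\pmod{M'}.\]
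So $\widetilde\rho$ is a representation of $G_S$ of level $M'$ which is congruent
to $\rho$ modulo $N$, and which is realised by $s_v$ at each $v\in T$. On the
inertia group at $q\in\cQ$ it equals $1+2N\psi_q\nu$, for some
$\psi_q\in\Hom(G_q,\Z/m)$.

We have no control over $\widetilde\rho(\Frob_q)$ for $q\in\cQ$, so we now remove
the ramification at these primes. Put $K=\Q(\rho_m)$ and
$L'=\Q(\widetilde\rho)F(Mm)$. For $q\in\cQ$, let $w_q$ be the place of $K$ given
by our embedding, and choose $\xi_q\in\Q_q^\times$ with $\kappa_{\xi_q}=-\psi_q$.
By Lemma \ref{lem:frattini}, the hypotheses of Lemma \ref{lem:kummer} hold. Let
$x$, $\q_1$ and $\q_2$ be as in that lemma, and choose the embedding at $q_i$ so
that it induces $\q_i$.

The group $G_K$ acts trivially on $W$ and on $\mu_m$. Let $h$ be a cocycle
representing the corestriction to $G_\Q$ of $\kappa_x\nu\in H^1(G_K,W)$, and put
\[\rho'=(1+Nh)\widetilde\rho.\]
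By the double coset formula, the class of $h$ is trivial at each $v\in T$ and
unramified outside $S\cup\{q_1,q_2\}$. Its restriction to $G_q$ is $-2\psi_q\nu$
for $q\in\cQ$, and its restriction to $G_{q_i}$ is $\kappa_x\nu$.

It follows that $\rho'$ is realised by $s_v$ at each $v\in T$, and is unramified
outside $T\cup\{q_1,q_2\}$. As $q_i$ splits completely in $L'$, we have
$\rho'|_{G_{q_i}}=1+N\kappa_x\nu$, which is realised by \eqref{eq:tate}. Since
$\rho'\equiv\rho\pmod N$, condition (a) holds, and Lemma \ref{lem:large} gives
(c) at all the remaining primes. Finally, (b) holds by Lemma \ref{lem:frattini}.
\end{proof}

\section{Adding a prime}\label{sec:adding}
\subsection{}
We will use the following result to control the bad primes of a rational fibre
of $\cB$.

\begin{thm}[Matthiesen, Harpaz--Wittenberg]\label{thm:HW}
Let $L/\Q$ be a finite Galois extension, and let $b_1,\dots,b_r\in\Q^\times$. Let
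$S$ be a finite set of places containing $\infty$, the primes ramified in $L$,
and the primes at which some $b_i$ is not a unit. For each $v\in S$, let
$s_v\in\Q_v$ be such that $(s_v-a_i)/b_i$ is a norm from $(L\otimes\Q_v)^\times$
for all $i$.

Then there is an $s\in\Q$, arbitrarily close to $s_v$ for each $v\in S$, such
that every prime $q\notin S$ with $v_q(s-a_i)>0$ for some $i$ splits completely
in $L$.
\end{thm}
\begin{proof}
This is a case of Conjecture 9.1 of \cite{HW} for linear polynomials over $\Q$.
It is proved in Theorem 9.14 of \cite{HW}, using the main result of \cite{Mat}.
\end{proof}

\begin{prop}\label{prop:adding}
Let $M$ be good, and let $l$ be the least prime not dividing $M$. Then every
approximation of level $M$ has a refinement of level $Ml^2$.
\end{prop}
\begin{proof}
Note that $Ml^2$ is good, and that $l$ exceeds every prime factor of $M$. Let
$(\rho,T,(s_v))$ be the given approximation. Enlarge $T$ so that it contains
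$\infty$, the primes dividing $Ml$, the primes at which $\rho$ is ramified, and
the primes $p\le\max(r,B(Ml^2))$.

For each $\gamma\in\Sp_{2g}(\Z/l^2)$, add to $T$ a further prime $p$ which splits
completely in $\Q(\rho)(\mu_{l^2})$. Using Lemma \ref{lem:large}, choose $s_p$ to
realise the unramified representation of level $Ml^2$ which sends $\Frob_p$ to
\[(1,\gamma)\in\Sp_{2g}(\Z/M)\times\Sp_{2g}(\Z/l^2).\]
This point realises $\rho$ at $p$, so we still have an approximation.

Put $L=\Q(\rho)F(M)$, which is unramified outside $T$. We claim that
$\Gal(L/\Q)^{\mathrm{ab}}$ has order prime to $l$. Otherwise $L$ contains a cyclic
extension of $\Q$ of degree $l$. This is ramified at some prime $p$ with $p=l$ or
$p\equiv1\pmod l$, and such a prime does not divide $\Delta M$. But by (c) and
Lemma \ref{lem:cusp}, the field $F(M)$ is unramified at $p$, and the image under
$\rho$ of the inertia group at $p$ has order dividing $M$. This contradiction
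proves the claim.

We can therefore choose distinct primes $q_1,\dots,q_r\notin T$ such that, for
each $i$, the idele with components
\[s_v-a_i\ \text{ at }v\in T,\qquad q_i^{l^2}\ \text{ at }q_i,\qquad
1\ \text{ elsewhere}\]
has trivial Artin symbol in $\Gal(L/\Q)^{\mathrm{ab}}$. By class field theory,
this idele is the product of some $b_i\in\Q^\times$ and the norm of an idele of
$L$.

Let $S$ consist of $T$, the $q_i$, and the primes at which some $b_i$ is not a
unit. Put $s_{q_i}=a_i+q_i^{l^2}$. For each of the other primes
$p\in S\setminus T$, choose $s_p\in\Z_p$ such that all the $s_p-a_i$ are units;
this is possible because $p>r$. Units are local norms from $L$ at primes outside
$T$, so the hypotheses of Theorem \ref{thm:HW} are satisfied. Let $s\in V(\Q)$ be
as in that theorem, and close enough to the $s_v$ that $s_v$ realises
$\rho_{s,l^2}$ at every $v\in S$. Put
\[\rho'=(\rho,\rho_{s,l^2}),\]
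a representation of level $Ml^2$. We check that $(\rho',T,(s_v)_{v\in T})$ is an
approximation.

Condition (a) is clear, as is the fact that $s_v$ realises $\rho'$ at each
$v\in T$. By our choice of $T$, the intersection of the image of $\rho_{s,l^2}$
with $\Sp_{2g}(\Z/l^2)$ meets every conjugacy class of this finite group, and so
is the whole group. By Lemma \ref{lem:independent}, $\rho'(G_F)$ contains
$\{1\}\times\Sp_{2g}(\Z/l^2)$. Thus (b) for $\rho'$ follows from (b) for $\rho$.

It remains to realise $\rho'$ at each prime $q\notin T$. By Lemma
\ref{lem:large}, we may suppose that $\rho'$ is ramified at $q$. Then
$\rho_{s,l^2}$ is ramified at $q$, so $t=s-a_i$ has positive valuation for some
$i$, and by Lemma \ref{lem:cusp} this valuation is not divisible by $l^2$. The
points $s_p$ with $p\in S\setminus T$ give unramified representations modulo
$l^2$, so $q\notin S$. Hence $q$ splits completely in $L$.

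Choose $k\ge1$ with $k\equiv0\pmod M$ and $k\equiv1\pmod{l^2}$. By Lemma
\ref{lem:cusp}, the representation $\rho_{a_i+t^k,M}$ of $G_q$ is trivial, as is
$\rho|_{G_q}$, while $\rho_{a_i+t^k,l^2}$ is equivalent to $\rho_{s,l^2}|_{G_q}$.
So $a_i+t^k$ realises $\rho'$ at $q$, as required.
\end{proof}

\section{Passing to the limit}\label{sec:limit}
\subsection{}
We now combine Propositions \ref{prop:raising} and \ref{prop:adding}.

\begin{thm}\label{thm:families}
Let $\cB\to U$ be as in Section \ref{subsec:family}. Let $\Sigma$ be a finite set
of places, and let $s_v\in V(\Q_v)$ be given for $v\in\Sigma$. Then there are
points $s_v\in V(\Q_v)$ for $v\notin\Sigma$, and a continuous representation
$\rho:G_\Q\to\GSp_{2g}(\Zhat)$ with cyclotomic multiplier and open image, such
that
\begin{enumerate}
\item $\rho|_{G_v}$ is $\Sp_{2g}(\Zhat)$-conjugate to $\rho_{s_v}$ for every place
$v$, and
\item the set $P$ of primes $p\nmid\Delta$ at which $\cB_{s_p}$ has bad reduction
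is infinite.
\end{enumerate}
Furthermore, $2^{\aleph_0}$ different sets $P$ arise in this way.
\end{thm}
\begin{proof}
Choose the primes $p_1,p_2$ of Section \ref{subsec:constants} outside $\Sigma$.
Put $s_{p_j}=a_1+p_j$ and $T^{(0)}=\Sigma\cup\{p_1,p_2\}$, and let $M^{(0)}$ be a
good integer. Hilbert subsets of $V(\Q)$ satisfy weak approximation \cite{Eke}.
We can therefore choose $s_0\in V(\Q)$ such that $\rho^{(0)}=\rho_{s_0,M^{(0)}}$
is realised by $s_v$ at each $v\in T^{(0)}$, and has image containing
$\Gamma(M_0)_{M^{(0)}}$. By Lemma \ref{lem:independent}, applied to each prime
factor of $M^{(0)}$, this gives an approximation.

Suppose that we have constructed an approximation $(\rho^{(k)},T^{(k)},(s_v))$ of
level $M^{(k)}$. Let $q<q'$ be the two least primes outside $T^{(k)}$ which
exceed $\max(M^{(k)},B(M^{(k)}))$ and split completely in
$\Q(\rho^{(k)})F(M^{(k)})$. Then $\rho^{(k)}$ is trivial on $G_q$. By Lemma
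\ref{lem:cusp}, it is realised at $q$ by $a_1+q^{M^{(k)}}$, where $\cB$ has bad
reduction because $\nu\ne0$. By Lemma \ref{lem:large}, it is also realised by a
point of good reduction. The same holds at $q'$.

Add $q$ to $T^{(k)}$ with a point of bad reduction, and add $q'$ with a point of
either kind. Add also $\infty$ and the primes $p\le k$, if they are not yet
present. Now apply Proposition \ref{prop:adding} and then Proposition
\ref{prop:raising}, and call the resulting approximation
$(\rho^{(k+1)},T^{(k+1)},(s_v))$.

The representations $\rho^{(k)}\bmod M^{(k)}/c$ are compatible, and every
positive integer divides $M^{(k)}/c$ for large $k$. Let $\rho$ be their limit. By
(b), its image contains the closure of $\Gamma(M_1)$. As its multiplier is
surjective, the image is open. Each place $v$ eventually lies in $T^{(k)}$, so
$s_v$ realises $\rho_n$ for every $n$, and (1) follows from the compactness of
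$\Sp_{2g}(\Zhat)$.

The primes $q$ show that $P$ is infinite. Two runs of the construction which
first differ in the kind of point chosen at some $q'$ lead to different sets $P$,
and this proves the last assertion.
\end{proof}

We can now deduce the theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $\cB$ be the relative Jacobian of the family of genus $g$ curves
\[y^2=(s^2-x)\prod_{j=0}^{2g}(x-j^2).\]
Replacing $y$ by $sy$ shows that this family extends smoothly over $s=\infty$.
Its singular fibres lie over $s=0,\pm1,\dots,\pm2g$. Each of them has a single
node, so $\cB$ is semistable there.

The pure braid group on the $2g+2$ branch points acts on homology through a
subgroup of finite index of $\Sp_{2g}(\Z)$ \cite{AC}. The braids which move only
the last branch point form a normal subgroup. Its image contains a non-trivial
transvection, and so is Zariski dense. The monodromy group of $\cB$ has index at
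most $2$ in this image. Thus Theorem \ref{thm:families} applies, and gives
representations $\rho$ satisfying (1).

Let $K$ be a number field, and let $p\nmid\Delta$ and $l\ne p$ be primes. By Lemma
\ref{lem:cusp}, $p$ lies in $P$ if and only if the inertia groups of $K$ above
$p$ have infinite image in the $l$-adic component of $\rho$. So $\rho|_{G_K}$
determines $P$, and we obtain $2^{\aleph_0}$ representations which are distinct
on every open subgroup. Since $P$ is infinite, each $l$-adic component of
$\rho|_{G_K}$ is ramified at infinitely many places, which proves (2).
\end{proof}

\subsection{}
We end with the consequence for modular curves. If $\rho$ is a representation of
$G_\Q$ of level $n\ge3$ with $g=1$, we write $X(\rho)$ for the smooth projective
twist of $X(n)$ whose non-cuspidal points classify elliptic curves $E$ together
with a symplectic isomorphism $\rho\cong E[n]$.

\begin{cor}\label{cor:modular}
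There is an $n\ge3$ and a representation $\bar\rho$ of level $n$ such that
$X(\bar\rho)$ has no rational points, but such that for every multiple $n'$ of
$n$ there is a lift $\rho'$ of $\bar\rho$ of level $n'$ for which the covering
$X(\rho')$ of $X(\bar\rho)$ has non-cuspidal points over every completion of
$\Q$.
\end{cor}
\begin{proof}
Let $\rho$ be as in Theorem \ref{thm:intro}, with $g=1$. Each $X(\rho_n)$ has
non-cuspidal points everywhere locally, so it is enough to show that one of these
curves has no rational points.

For $n\ge7$ the genus of $X(\rho_n)$ is at least $2$, so $X(\rho_n)(\Q)$ is finite
by Faltings' theorem. If none of these sets were empty, there would be a
compatible system of rational points. A compatible system of rational cusps would
give a $G_\Q$-stable line in $\rho$, which is impossible as the image is open. A
compatible system of non-cuspidal points would give an elliptic curve over $\Q$
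with Tate module $\rho$, contradicting Theorem \ref{thm:intro}(2).
\end{proof}

\end{document}
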